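\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Magnetic eigenvalue sums]{Magnetic eigenvalue sums are strictly maximal on rotationally symmetric domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen, Liang and Roy proved that a plane domain with rotational symmetry maximizes, among its linear images, the normalized sum of the first $n$ eigenvalues of the Laplacian with constant magnetic field. For nonzero field they identified all maximizers when $n=1$.

We give a short proof of their theorem. The inequality comes from choosing eigenfunctions that are symmetric up to a phase, and the equality statement comes from taking the trace of a commutator.

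The proof covers Dirichlet, Neumann and Robin--de Gennes boundary conditions, and for nonzero field it identifies the maximizers for every $n \geq 1$.
\end{abstract}

\maketitle

\section{\bf Introduction}

A charged quantum particle confined to a plane region $\Omega$, in a uniform transverse magnetic field of strength $\beta$, has energy levels determined by the equation
\[
(i\hbar\nabla+F)^2 u = \lambda u \quad \text{in $\Omega$}, \qquad F(x)=\frac{\beta}{2}(-x_2,x_1),
\]
together with a boundary condition. Separation of variables fails even on a rectangle, and so one looks for estimates that depend on simple features of the shape.

Write $\lambda_j(\Omega,\hbar,\beta)$ for the Dirichlet eigenvalues, $A$ for the area of $\Omega$, and $I$ for its moment of inertia about the centroid. The subject of this paper is a theorem of Laugesen, Liang and Roy \cite{LLR12}, stated as Theorem~\ref{main} below. Its geometric form is as follows.

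\begin{corollary}\label{geometric}
Fix $\beta\in\R$ and $n\geq 1$, and let $D$ be a bounded plane domain with rotational symmetry of order at least $3$. Among the images $\Omega$ of $D$ under invertible linear maps, the quantity
\[
\frac{A^3}{I}\sum_{j=1}^n \lambda_j\Big(\Omega,\hbar,\frac{\beta}{A}\Big)
\]
attains its maximum at each domain similar to $D$. If $\beta\neq 0$ then it has no other maximizers. Both assertions hold for Neumann eigenvalues too.
\end{corollary}

Thus for nonzero flux, the only optimal triangles, parallelograms and ellipses are the equilateral triangles, squares and disks. In \cite{LLR12} this uniqueness was proved for $n=1$. We have not found it in the literature for $n\geq 2$.

The proof rests on one formula. After a change of variable, the suitably scaled magnetic energy on a linear image of $D$ becomes
\[
(1+\e)\|Xu\|^2+(1-\e)\|Yu\|^2, \qquad \text{$u$ defined on $D$},
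\]
where $X$ and $Y$ are two perpendicular components of the magnetic momentum and $\e$ measures the distortion. The symmetry of $D$ provides a basis of eigenfunctions with $\|Xu\|=\|Yu\|$. Their energies do not depend on $\e$, and the inequality follows. If equality holds with $\e\neq 0$, then the span of the first $n$ eigenfunctions is invariant under $X^2$ and $Y^2$. In a nonzero field these two operators are commutators on that span. Hence they have trace zero, whereas their sum has positive trace.

\subsection*{Prior work}
P\'olya proved the inequality for the first Dirichlet eigenvalue without magnetic field \cite{P52}, \cite[Chapter IV]{PS53}. He transplanted the ground state, which is unique and therefore shares the symmetry of the domain. Higher eigenfunctions need not be symmetric, and Laugesen and Siudeja \cite{LS11} reached eigenvalue sums by averaging over rotations with the help of tight frames.

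The magnetic proof in \cite{LLR12} expands the energy into three terms and averages each one by a matrix tight frame identity. For the equality case, it observes that the ground state must satisfy two eigenvalue equations, reduces these to ordinary differential equations on small rectangles, and reaches a contradiction by comparing eight frequencies in the solutions. We keep the linear transplantation and the observation about two equations, and we treat the Robin boundary term in essentially the same way as \cite{LS11,LLR12}. The expansion, the averaging and the solving of differential equations are all avoided.

Our proof of the inequality is a return to P\'olya's method, since symmetry up to a phase turns out to be enough. The closest precedent we know is in Krej\v{c}i\v{r}\'{\i}k's study of magnetic rectangles \cite[Sections 2 and 3]{K25}, which builds on his work with Briet on the Dirac operator \cite{BK22}. He pulls the energy back to the square in the weighted form above, and notes that the square has a ground state with $\|Xu\|=\|Yu\|$. His goal is a lower bound on the first eigenvalue.

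The commutator identity we use is classical, being a consequence of the $\mathfrak{sl}_2$ relations of the oscillator representation (see \cite{HT92}). Taking its trace imitates the familiar proof that matrices cannot satisfy the canonical commutation relation. The contribution here is to apply these facts to the equality problem.

For related bounds in which the disk is extremal, see Erd\H{o}s \cite{E96} on the Dirichlet ground state, and Laugesen and Siudeja \cite{LS15} on eigenvalue sums of starlike domains.

\section{\bf Assumptions and notation}\label{notation}

\subsection*{Magnetic momenta}
Fix $\hbar>0$ and $\beta\in\R$. Points of the plane are column vectors, while $\nabla u$ and $F$ are row vectors. In particular,
\begin{equation}\label{potential}
F(x)y=\frac{\beta}{2}\det(x,y), \qquad x,y\in\R^2 .
\end{equation}
Let $P=i\hbar\nabla+F$, and for $\xi\in\R^2$ write $P_\xi u=(Pu)\xi$. These operators have smooth coefficients, and so they act on distributions. Since $F$ is linear, the product rule gives
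\begin{equation}\label{ccr}
[P_\xi,P_\eta]=i\hbar\big(F(\xi)\eta-F(\eta)\xi\big)=i\hbar\beta\det(\xi,\eta).
\end{equation}

\subsection*{Eigenvalues}
Let $\Omega$ be a bounded plane domain. The eigenvalues are those of the energy form
\[
Q[u]=\int_\Omega |Pu|^2\,dx
\]
relative to the $L^2$ norm $\|u\|$. The trial space is $H^1_0(\Omega;\C)$ for the Dirichlet eigenvalues $\lambda_j(\Omega,\hbar,\beta)$, and $H^1(\Omega;\C)$ for the Neumann eigenvalues $\mu_j(\Omega,\hbar,\beta)$. Adding $\sigma\int_{\partial\Omega}|u|^2\,ds$ to the Neumann form, with $\sigma>0$, defines the Robin--de Gennes eigenvalues $\rho_j(\Omega,\hbar,\beta,\sigma)$. In the last two cases the boundary is assumed to be Lipschitz. We write $Q[u,v]$ for the associated sesquilinear form, linear in $u$.

We take two standard facts for granted. First, each problem has an orthonormal basis of eigenfunctions, with nonnegative eigenvalues that we list in increasing order and that tend to infinity. Second, the Rayleigh--Poincar\'e (or Ky Fan) principle holds \cite[p.~98]{B80}, \cite{F49}:
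\begin{equation}\label{fan}
\lambda_1+\dots+\lambda_n=\min\big\{Q[v_1]+\dots+Q[v_n]\big\},
\end{equation}
where the minimum is over $L^2$-orthonormal families in the trial space, and likewise for the other two boundary conditions.

The eigenvalues are unaffected by translating the domain or changing the sign of $\beta$ (Appendix~\ref{invariance}). Hence we may place the center of symmetry of $D$ at the origin, so that $U(D)=D$, where $U$ is rotation by $2\pi/N$ for some $N\geq 3$.

\subsection*{Matrices}
For a real $2\times2$ matrix $T$ with transpose $T^\dagger$, let $\|T\|_{HS}^2=\tr TT^\dagger$. When $T$ is invertible we put
\begin{equation}\label{bdef}
b=\frac{\sqrt2}{\|T^{-1}\|_{HS}}=\frac{\sqrt2\,|\det T|}{\|T\|_{HS}} .
\end{equation}
The two expressions agree by the formula for the inverse of a $2\times 2$ matrix. Call $T$ \emph{conformal} if it is a nonzero scalar multiple of an orthogonal matrix. Reflections are allowed.

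\section{\bf The main results: upper bounds and their equality cases}

In both theorems $D$ is a bounded plane domain with rotational symmetry of order at least $3$, the matrix $T$ is invertible, and $b$ is given by \eqref{bdef}.

\subsection*{Dirichlet and Neumann eigenvalues}

\begin{theorem}\label{main}
For every $n\geq1$,
\[
\sum_{j=1}^n\lambda_j\Big(T(D),\,b\hbar,\,\frac{b\beta}{|\det T|}\Big)\leq\sum_{j=1}^n\lambda_j(D,\hbar,\beta).
\]
The two sides are equal when $T$ is conformal. Conversely, if $\beta\neq0$ and the two sides are equal for some $n$, then $T$ is conformal. All of this remains true with $\mu_j$ in place of $\lambda_j$.
\end{theorem}

This is \cite[Theorem 3.1]{LLR12}, with the converse extended from $n=1$ to all $n$. The converse fails without the hypothesis $\beta\neq0$: a square stretched into a rectangle then gives equality for the first Dirichlet eigenvalue \cite[Theorem 3.1]{LS11}.

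\subsection*{Robin--de Gennes eigenvalues}
The next result extends \cite[Theorem 3.2]{LLR12} in the same way.

\begin{theorem}\label{robin}
For every $n\geq1$ and $\sigma>0$,
\[
\sum_{j=1}^n\rho_j\Big(T(D),\,b\hbar,\,\frac{b\beta}{|\det T|},\,b\sigma\Big)\leq\sum_{j=1}^n\rho_j(D,\hbar,\beta,\sigma).
\]
The two sides are equal when $T$ is conformal. Conversely, if $\beta\neq0$ and the two sides are equal for some $n$, then $T$ is conformal.
\end{theorem}

\section{\bf Transplantation and equipartition identities}\label{identities}

The magnetic momentum transforms like a gradient under linear maps, provided the flux is held fixed.

\begin{lemma}[Transplantation]\label{transplant}
If $u\in H^1(D;\C)$ and $v=u\circ T^{-1}$, then
\[
\Big[\Big(i\hbar\nabla+\frac{F}{\det T}\Big)v\Big](Tx)=(Pu)(x)\,T^{-1}.
\]
\end{lemma}

\begin{proof}
We have $(\nabla v)(Tx)\,T=\nabla u(x)$ by the chain rule, and $F(Tx)\,T=(\det T)F(x)$ by \eqref{potential}.
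\end{proof}

The hypothesis $N\geq3$ enters only through the following remark.

\begin{lemma}\label{isotropy}
If a real quadratic form $q$ on $\R^2$ satisfies $q(U\xi)=q(\xi)$ for all $\xi$, then it is constant on the unit circle.
\end{lemma}

\begin{proof}
Write $q(\cos\theta,\sin\theta)=a+\Real(ze^{2i\theta})$ with $a\in\R$ and $z\in\C$. Invariance says that $ze^{4\pi i/N}=z$, and so $z=0$.
\end{proof}

\begin{lemma}[Equipartition]\label{equipartition}
For each of the three boundary conditions, the orthonormal eigenfunctions $u_j$ on $D$ can be chosen so that $|u_j|\circ U=|u_j|$ and $\|P_\xi u_j\|$ is the same for all unit vectors $\xi$.
\end{lemma}

\begin{proof}
Let $Ru=u\circ U^{-1}$. Lemma~\ref{transplant} with $T=U$ shows that
\begin{equation}\label{covariance}
\|P_{U\xi}Ru\|=\|P_\xi u\|, \qquad \xi\in\R^2 .
\end{equation}
Summing the squares over an orthonormal pair of vectors $\xi$ gives $Q[Ru]=Q[u]$. The operator $R$ also preserves the trial space, the $L^2$ norm and the Robin boundary integral. Therefore it acts unitarily on each eigenspace.

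Diagonalize $R$ on each of these finite dimensional complex spaces, so that $Ru_j=\omega_ju_j$ with $|\omega_j|=1$. Then $|u_j|$ is invariant under $U$. By \eqref{covariance}, so is the quadratic form $\xi\mapsto\|P_\xi u_j\|^2$, and Lemma~\ref{isotropy} applies.
\end{proof}

\section{\bf Proof of Theorem~\ref{main}: the inequality}\label{inequality}

The Dirichlet and Neumann cases are proved together, with $\lambda_j$ denoting either kind of eigenvalue. Since the sign of the field is immaterial, we may replace $|\det T|$ by $\det T$ in the theorem.

The matrix $b^2T^{-1}(T^{-1})^\dagger=b^2(T^\dagger T)^{-1}$ is positive definite and has trace $2$. Thus its eigenvalues are $1\pm\e$ with $0\leq\e<1$, and $\e=0$ precisely when $T$ is conformal. Let $e_\pm$ be corresponding orthonormal eigenvectors, and put
\[
X=P_{e_+},\qquad Y=P_{e_-}.
\]
The energy on $D$ is $Q[u]=\|Xu\|^2+\|Yu\|^2$.

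The map $u\mapsto v=|\det T|^{-1/2}\,u\circ T^{-1}$ is unitary from $L^2(D)$ to $L^2(T(D))$, and it carries one trial space onto the other. By Lemma~\ref{transplant}, the energy of $v$ with Planck constant $b\hbar$ and field $b\beta/\det T$ equals
\begin{equation}\label{pullback}
Q_T[u]:=b^2\int_D|(Pu)T^{-1}|^2\,dx=(1+\e)\|Xu\|^2+(1-\e)\|Yu\|^2 .
\end{equation}
So the eigenvalues on the left side of the theorem are those of $Q_T$. Denote them by $\lambda_j^T$, and those of $Q$ by $\lambda_j$.

The eigenfunctions from Lemma~\ref{equipartition} satisfy $\|Xu_j\|=\|Yu_j\|$, so that $Q_T[u_j]=Q[u_j]=\lambda_j$. The variational principle \eqref{fan} now gives
\begin{equation}\label{chain}
\sum_{j=1}^n\lambda_j^T\leq\sum_{j=1}^nQ_T[u_j]=\sum_{j=1}^n\lambda_j ,
\end{equation}
as required.

\section{\bf Proof of Theorem~\ref{main}: the case of equality}\label{equality}

\subsubsection*{Sufficiency}
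If $T$ is conformal then $\e=0$. Hence $Q_T=Q$, and the eigenvalues agree.

\subsubsection*{Necessity}
Suppose that equality holds in \eqref{chain} with $\beta\neq0$ and $\e\neq0$. Let $V$ be the span of $u_1,\dots,u_n$. We reach a contradiction in two steps.

\smallskip
\noindent\emph{Step 1: $X^2$ and $Y^2$ map $V$ into itself.}
The family $u_1,\dots,u_n$ attains the minimum in \eqref{fan} for the form $Q_T$. If $w$ is a trial function of norm $1$ orthogonal to $V$, then replacing one $u_j$ by $u_j\cos t+w\sin t$ keeps the family orthonormal. Differentiating at $t=0$ gives $\Real Q_T[u_j,w]=0$. The same holds for $iw$, and so $Q_T[u_j,w]=0$ for all trial functions $w\perp V$.

Given $\varphi\in C_c^\infty(D)$, take $w=\varphi-\sum_{k=1}^n\langle\varphi,u_k\rangle u_k$ to obtain
\[
Q_T[u_j,\varphi]=\sum_{k=1}^nQ_T[u_j,u_k]\langle u_k,\varphi\rangle .
\]
This says that $(1+\e)X^2u_j+(1-\e)Y^2u_j$, as a distribution on $D$, belongs to $V$. So does $X^2u_j+Y^2u_j=\lambda_ju_j$. Since $\e\neq0$, both $X^2u_j$ and $Y^2u_j$ belong to $V$.

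\smallskip
\noindent\emph{Step 2: taking traces.}
By \eqref{ccr}, the commutator $c=[X,Y]=\pm i\hbar\beta$ is a nonzero constant. The product rule for commutators gives, in turn,
\[
[X^2,Y]=2cX,\qquad [X^2,Y^2]=2c(XY+YX),\qquad [X^2,[X^2,Y^2]]=8c^2X^2 .
\]
These identities hold on all distributions. The last one involves only $X^2$ and $Y^2$, and so by Step 1 it restricts to an identity between linear maps of the finite dimensional space $V$. A commutator of such maps has trace zero. Hence $\tr_VX^2=0$, and exchanging the roles of $X$ and $Y$ gives $\tr_VY^2=0$. Therefore
\[
\lambda_1+\dots+\lambda_n=\tr_V(X^2+Y^2)=0 .
\]
Since $\lambda_j\geq\|Xu_j\|^2+\|Yu_j\|^2$ for each $j$, it follows that $Xu_1=Yu_1=0$. But then $cu_1=[X,Y]u_1=0$, contradicting $\|u_1\|=1$. The theorem is proved.

\section{\bf Proof of Corollary~\ref{geometric}}

Let $\Omega=T(D)$. The centroid of $D$ is fixed by $U$, and so both domains have centroid at the origin. Lemma~\ref{isotropy} shows that $\int_D(\xi\cdot x)^2\,dx=\frac12I(D)|\xi|^2$. Summing over the rows $\xi$ of $T$, we find
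\[
I(\Omega)=|\det T|\int_D|Tx|^2\,dx=\frac12|\det T|\,\|T\|_{HS}^2\,I(D).
\]
Since $A(\Omega)=|\det T|A(D)$, formula \eqref{bdef} gives
\[
\frac{A^3}{I}(\Omega)=b^2\,\frac{A^3}{I}(D),
\]
as in \cite[Lemma 5.3]{LS11}. Multiplying both the Planck constant and the field by $b$ multiplies each eigenvalue by $b^2$. Thus the corollary is Theorem~\ref{main} applied with field strength $\beta/A(D)$.

\section{\bf Proof of Theorem~\ref{robin}}

Let $\tau$ be the unit tangent vector of $\partial D$, defined almost everywhere and up to sign. The map $T$ multiplies arclength by $|T\tau|$. Thus the transplantation in Section~\ref{inequality} turns the Robin form on $T(D)$, with parameter $b\sigma$, into
\[
\widetilde Q_T[u]=Q_T[u]+\sigma\int_{\partial D}g|u|^2\,ds,\qquad g=\frac{b\,|T\tau|}{|\det T|}=\frac{\sqrt2\,|T\tau|}{\|T\|_{HS}} .
\]

Choose Robin eigenfunctions $u_j$ on $D$ as in Lemma~\ref{equipartition}. The quadratic form $\xi\mapsto\int_{\partial D}(\xi\cdot\tau)^2|u_j|^2\,ds$ is invariant under $U$, because $|u_j|$ is invariant and $\tau(Ux)=\pm U\tau(x)$. By Lemma~\ref{isotropy} it equals $\frac12|\xi|^2\int_{\partial D}|u_j|^2\,ds$. Summing over the rows of $T$ gives
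\[
\int_{\partial D}g^2|u_j|^2\,ds=\int_{\partial D}|u_j|^2\,ds .
\]
Since $g\leq(1+g^2)/2$ and $Q_T[u_j]=Q[u_j]$, we deduce that
\[
\widetilde Q_T[u_j]\leq Q[u_j]+\sigma\int_{\partial D}|u_j|^2\,ds=\rho_j(D,\hbar,\beta,\sigma).
\]
The inequality in the theorem now follows from \eqref{fan}.

If $T$ is conformal then $\e=0$ and $g\equiv1$, so that $\widetilde Q_T$ is the Robin form of $D$ and equality holds. Conversely, equality forces $u_1,\dots,u_n$ to attain the minimum in \eqref{fan} for $\widetilde Q_T$. The boundary terms vanish when tested against $\varphi\in C_c^\infty(D)$. Hence Steps 1 and 2 of Section~\ref{equality} apply with $\widetilde Q_T$ and $\rho_j$ in place of $Q_T$ and $\lambda_j$, and show that $\beta=0$ or $\e=0$.

\appendix

\section{\bf Invariance of the spectrum}\label{invariance}

For a smooth real function $f$ on the plane,
\[
(i\hbar\nabla+F+\nabla f)(e^{if/\hbar}u)=e^{if/\hbar}Pu
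\qquad\text{and}\qquad
(i\hbar\nabla-F)\overline u=-\overline{Pu}.
\]
Multiplication by $e^{if/\hbar}$ and complex conjugation both preserve $|u|$ and the trial spaces. So under all three boundary conditions, the eigenvalues are unchanged by adding a gradient to $F$ or by reversing the sign of $\beta$. Translating the domain by $y$ amounts to replacing $F(x)$ with $F(x+y)=F(x)+F(y)$. The constant vector $F(y)$ is a gradient, and so translations preserve the eigenvalues too.

\end{document}
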